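\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\VC}{VCdim}

\title{Bounding the VC-Dimension for Polygonal Shapes\\ via Critical Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider balls under the Hausdorff, Fr\'echet and weak Fr\'echet distances of polygonal curves in $\RR^d$, and under the Hausdorff distance of planar polygonal regions with holes. Br\"uning, Cheng, Driemel and Huang showed that such balls have VC-dimension $O(dk\log(km))$, where centers have $k$ vertices and elements of the ground set have $m$ vertices. We give a short proof. Since the distance depends continuously on the center, it is enough to find one polynomial equation of degree $(km)^{O(1)}$ that it satisfies. A single construction provides this equation in all of the above cases, without predicates, Voronoi diagrams or comparisons of square roots. The known bounds for the discrete distances and for dynamic time warping follow as well, and the Hausdorff bound extends to unions of triangles in $\RR^d$.
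\end{abstract}

\noindent\textbf{Keywords:} VC-dimension, Fr\'echet distance, Hausdorff distance, critical values

\section{Introduction}

The VC-dimension~\cite{VC71} of a family of sets controls how large a random sample must be to form an $\eps$-net~\cite{HW87} or to train a classifier~\cite{AB99}. When the data are trajectories or polygons, the sets of interest are balls under a distance between shapes. Br\"uning, Cheng, Driemel and Huang~\cite{BCDH} bounded the VC-dimension of Hausdorff and Fr\'echet balls by $O(dk\log(km))$.

Their proof \emph{decides} whether two shapes are within distance $r$ from the signs of polynomials. It reduces this question to sixteen types of geometric predicates and then translates each type into sign conditions. The translation has to order intersection points along lines, compute Voronoi vertices with nested square roots, and locate these vertices in polygons.

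In this paper, we show that the question never has to be decided. As the center and radius of a ball vary continuously, a shape can enter or leave the ball only when its distance to the center equals the radius. So we only need a polynomial that vanishes at these moments. It may have many other zeros, and therefore we never have to identify the correct root or check that a point lies on an edge or in a region.

\subsection{Preliminaries}

\subsubsection{Polygonal curves and regions}

Throughout, $k,m\ge2$, and all implied constants are absolute. We write $\XX^d_m$ for the set of polygonal curves with $m$ vertices in $\RR^d$. A curve $P$ with vertices $p_1,\dots,p_m$ is parameterized over $[1,m]$, with $P(i)=p_i$ and affinely in between. We write $\PP_m$ for the set of planar polygonal regions with $m$ vertices in total. Such a region is a simple polygon from whose interior some pairwise disjoint simple polygons, the holes, have been removed.

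A \emph{triangle} is the convex hull of three points, which may be collinear or coincide. Let $\TT^d_m$ be the set of unions of $m$ triangles in $\RR^d$, repetitions allowed. As a point set, a curve in $\XX^d_m$ belongs to $\TT^d_m$. The closure of a region in $\PP_m$ belongs to $\TT^2_{2m}$: its edges extend to a triangulation of its vertex set, which has fewer than $2m$ triangles by Euler's formula.

\subsubsection{Distance measures}

Let $\dist(x,Q)=\inf_{z\in Q}\norm{x-z}$, with the Euclidean norm. The \emph{Hausdorff distance} is
\[
d_H(P,Q)=\max\Bigl\{\sup_{x\in P}\dist(x,Q),\ \sup_{x\in Q}\dist(x,P)\Bigr\}.
\]
It does not change when we pass to closures.

For $P\in\XX^d_m$ and $Q\in\XX^d_k$, let $\delta(s,t)=\norm{P(s)-Q(t)}$. The \emph{weak Fr\'echet distance} $d_{wF}(P,Q)$ is the infimum of $\max_\gamma\delta$ over all continuous paths $\gamma$ from $(1,1)$ to $(m,k)$ in $[1,m]\times[1,k]$. The \emph{Fr\'echet distance} $d_F(P,Q)$ is the same infimum over \emph{monotone} paths, along which neither coordinate decreases.

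The \emph{discrete Hausdorff distance} $d_{dH}$ is the Hausdorff distance of the vertex sets. A \emph{warping path} is a sequence $w$ of integer points from $(1,1)$ to $(m,k)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. The \emph{discrete Fr\'echet distance} and the (squared) \emph{dynamic time warping distance} are
\[
d_{dF}(P,Q)=\min_w\max_{(i,l)\in w}\norm{p_i-q_l},\qquad
d_{DTW}(P,Q)=\min_w\sum_{(i,l)\in w}\norm{p_i-q_l}^2 .
\]

All these distances are continuous functions of the vertices of the curves, or of the corners of the triangles. Indeed, $d_{DTW}$ is a minimum of finitely many polynomials, and each of the others changes by at most $\eta$ when the vertices of $Q$ move by at most $\eta$.

\subsubsection{Range spaces and VC-dimension}

A \emph{range space} is a family of subsets, called ranges, of a ground set. It \emph{shatters} a finite set $S$ if every subset of $S$ is the intersection of $S$ with a range. Its \emph{VC-dimension} is the largest size of a shattered set. The range space $\mathcal R_{\rho,k}$ consists of the balls $\{P\in\XX^d_m \mid d_\rho(P,Q)\le r\}$ with $Q\in\XX^d_k$ and $r>0$. Likewise, $\mathcal P_{H,k}$ consists of the Hausdorff balls in $\PP_m$ with centers in $\PP_k$, and $\mathcal T_{H,k}$ of those in $\TT^d_m$ with centers in $\TT^d_k$.

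\subsection{Previous work}

\noindent\textbf{VC-dimension.}
Driemel, Nusser, Phillips and Psarros~\cite{DNPP21} introduced the predicate approach to these range spaces, building on Afshani and Driemel~\cite{AD18}. They proved upper bounds of $O(d^2k^2\log(dkm))$ for Hausdorff and Fr\'echet balls of curves, and a lower bound of $\Omega(\max\{dk\log k,\log(dm)\})$ for $d\ge4$. The bound $O(dk\log(km))$ appears in~\cite{BCDH} and, for $d_F$ and $d_{wF}$, in the paper of Cheng and Huang~\cite{CH24}. Both proofs encode the predicates by signs of polynomials and count cells in an arrangement. This way of counting is due to Goldberg and Jerrum~\cite{GJ95} and Ben-David and Lindenbaum~\cite{BL93}; see also~\cite[Theorem~8.3]{AB99}. Our Lemma~\ref{lem:count} is a variant of it.

\medskip
\noindent\textbf{Critical values.}
Alt and Godau~\cite{AG95} showed that the Fr\'echet distance is one of polynomially many critical values, and Lemma~\ref{lem:frechet} is essentially their observation. Points equidistant from several features are likewise the basis for computing Hausdorff distances~\cite{ABB95,ABGKW03}, and they appear in~\cite{BCDH} as Voronoi vertices. Lemma~\ref{lem:hausdorff} is a version of this idea that also yields a non-degeneracy condition. We prove both lemmas in full.

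\medskip
\noindent\textbf{Elimination.}
In Lemma~\ref{lem:elim}, we perturb a polynomial system and keep the lowest non-vanishing coefficient of a resultant. This is the idea of Canny's generalized characteristic polynomial~\cite{Canny90}. The case that we need has a proof of a few lines.

\section{Our results}

We reprove the VC-dimension bounds of~\cite{BCDH}, with no general position assumption.

\medskip
\noindent\textbf{Continuous distance measures.}
We show that $\mathcal R_{H,k}$, $\mathcal R_{F,k}$ and $\mathcal R_{wF,k}$ have VC-dimension $O(dk\log(km))$, and that $\mathcal P_{H,k}$ has VC-dimension $O(k\log(km))$ for any number of holes (Theorems~\ref{thm:hausdorff} and~\ref{thm:frechet}). Both Hausdorff bounds are special cases of a bound for $\mathcal T_{H,k}$, which also covers triangulated surfaces in $\RR^d$.

The proof has three steps. First, a polynomial equation for the distance bounds the VC-dimension (Section~\ref{sec:background}). Second, the distance is a critical value, determined by at most twelve vertices (Section~\ref{sec:critical}). Third, critical values satisfy a polynomial equation (Section~\ref{sec:algebraic}). Apart from undergraduate mathematics, we use only Warren's bound on the number of cells in an arrangement.

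\medskip
\noindent\textbf{Discrete distance measures.}
For $d_{dH}$, $d_{dF}$ and $d_{DTW}$, the equation can be written down directly (Section~\ref{sec:discrete}).

\section{Background results on algebraic geometry}\label{sec:background}

\begin{theorem}[Warren~\cite{Warren68}]\label{thm:warren}
Let $n\ge N\ge2$ and $D\ge1$. If the zero sets of $n$ nonzero polynomials of degree at most $D$ are removed from $\RR^N$, then at most $(4eDn/N)^N$ connected components remain.
\end{theorem}

We apply it in the following form. The signs of the polynomials $f_P$ need not say anything about the ranges.

\begin{lemma}\label{lem:count}
For each element $P$ of a set $X$, let $\varphi_P:\RR^N\to\RR$ be continuous, and let $f_P(y,r)$ be a nonzero polynomial of degree at most $D$ with $f_P(y,\varphi_P(y))=0$ for all $y\in\RR^N$. Then the ranges $\{P\in X\mid\varphi_P(y)\le r\}$, for $(y,r)\in\RR^{N+1}$, have VC-dimension at most $2(N+1)\log_2(12D)$.
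\end{lemma}

\begin{proof}
Let $S$ be a shattered set of size $n$. We may assume that $n\ge N+1$. Let $\Omega\subseteq\RR^{N+1}$ be the complement of the zero sets of the $f_P$ with $P\in S$. This set is dense.

Suppose that $(y,r)$ cuts out a subset $S'$ of $S$. After increasing $r$ slightly, it still does, and $\varphi_P(y)\ne r$ for all $P\in S$. By continuity, a whole neighborhood of $(y,r)$ then cuts out $S'$, and so does some point of $\Omega$.

The continuous functions $\varphi_P(y)-r$ with $P\in S$ have no zeros in $\Omega$. Hence all points in one component of $\Omega$ cut out the same subset, and $\Omega$ has at least $2^n$ components. With $\lambda=n/(N+1)$, Theorem~\ref{thm:warren} gives $2^\lambda\le4eD\lambda$. Since $4e\lambda\le12\cdot2^{\lambda/2}$ for all $\lambda$, we obtain $2^{\lambda/2}\le12D$.
\end{proof}

\section{VC-dimension: Discrete distance measures}\label{sec:discrete}

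\begin{theorem}
Both $\VC(\mathcal R_{dH,k})$ and $\VC(\mathcal R_{dF,k})$ are at most $2(dk+1)\log_2(24km)$. Moreover, $\VC(\mathcal R_{DTW,k})=O(\min\{dk^2\log m,\ dkm\log k\})$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:count} with $y=(q_1,\dots,q_k)\in\RR^{dk}$ and $\varphi_P(y)=d_\rho(P,Q)$. For $d_{dH}$ and $d_{dF}$, take $f_P=\prod_{i,l}(r^2-\norm{p_i-q_l}^2)$, which has degree $2km$. For $d_{DTW}$, take $f_P=\prod_w\bigl(r-\sum_{(i,l)\in w}\norm{p_i-q_l}^2\bigr)$. A warping path is determined by its first and last point in each row, and also by those in each column. So this product has degree at most $2\min\{m^{2k},k^{2m}\}$.
\end{proof}

\section{Characterizing distances with critical values}\label{sec:critical}

\subsection{Critical values}

Let $V$ be a finite list of points in $\RR^d$. A \emph{$V$-flat} is the affine hull of one, two or three points of $V$. For a flat $B$ and a point $x$, let $u(x,B)$ be the vector from the orthogonal projection of $x$ onto $B$ to $x$. Its length is $\dist(x,B)$, and $2u(x,B)$ is the gradient of $\dist(\cdot,B)^2$ at $x$.

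\begin{definition}
A number $r>0$ is \emph{critical} for $V$ if there are a $V$-flat $A$, say of dimension $j$, a point $x\in A$, and $V$-flats $B_0,\dots,B_j$ such that the vectors $u_i=u(x,B_i)$ satisfy:
\begin{itemize}
\item[(C1)] $\norm{u_0}=\dots=\norm{u_j}=r$;
\item[(C2)] the only vector $v$ parallel to $A$ with $\ip{v}{u_0}=\dots=\ip{v}{u_j}$ is $v=0$.
\end{itemize}
\end{definition}

The case $j=0$ says that every positive distance from a point of $V$ to a $V$-flat is critical.

\subsection{Hausdorff distance}

\begin{lemma}\label{lem:hausdorff}
If $P$ and $Q$ are finite unions of triangles with corners in $V$, then $d_H(P,Q)$ is zero or critical for $V$.
\end{lemma}

\begin{proof}
Every point of a triangle lies in the relative interior of the convex hull of some of its corners. So the triangle contains a neighborhood of the point in some $V$-flat.

By symmetry, assume that $r=d_H(P,Q)=\max_{x\in P}\dist(x,Q)>0$. Among the maximizers, choose $x$ with the largest norm. Let $A$ be a $V$-flat through $x$ in which $P$ contains a neighborhood of $x$, and let $j=\dim A$.

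Let $T_0,\dots,T_h$ be the triangles of $Q$ at distance exactly $r$ from $x$, and let $x-u_i$ be the point of $T_i$ nearest to $x$. As $T_i$ contains a neighborhood of this point in some $V$-flat $B_i$, we have $u_i=u(x,B_i)$. By convexity, $\ip{x-z}{u_i}\ge r^2$ for all $z\in T_i$. The Cauchy--Schwarz inequality thus gives, for every vector $v$ and every $\eps>0$,
\begin{equation}\label{eq:slide}
\dist(x+\eps v,T_i)\ \ge\ r+\eps\ip{v}{u_i}/r .
\end{equation}

Suppose that some $v\ne0$ parallel to $A$ has the same inner product $c$ with all of $u_0,\dots,u_h$. Replacing $v$ by $-v$ if necessary, we have either $c>0$, or $c=0$ and $\ip{v}{x}\ge0$. For small $\eps>0$, the point $x+\eps v$ lies in $P$ and is farther than $r$ from all other triangles of $Q$. If $c>0$, then by~\eqref{eq:slide} it is farther than $r$ from $Q$. If $c=0$, it is a maximizer of larger norm than $x$. Both are impossible.

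Hence the linear forms $v\mapsto\ip{v}{u_i-u_0}$ have no common zero $v\neq0$ in the $j$-dimensional space of vectors parallel to $A$. Some $j$ of them already have this property. The corresponding flats $B_i$, together with $B_0$, satisfy (C1) and (C2).
\end{proof}

\subsection{Fr\'echet and weak Fr\'echet distance}

\begin{lemma}\label{lem:frechet}
If $P\in\XX^d_m$ and $Q\in\XX^d_k$ have their vertices in $V$, then each of $d_F(P,Q)$ and $d_{wF}(P,Q)$ is zero or critical for $V$.
\end{lemma}

\begin{proof}
Let $r$ be the distance in question. The integer grid divides $[1,m]\times[1,k]$ into closed square cells, and $\delta$ is convex on each cell. A \emph{chain} is a sequence $z_0=(1,1),z_1,\dots,z_{km}=(m,k)$ in which every point has an integer coordinate and consecutive points share a cell. Its \emph{cost} is $\max_i\delta(z_i)$. For $d_F$, all paths and chains below are required to be monotone.

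By convexity, the maximum of $\delta$ on the polygonal path through a chain is the cost of the chain. Conversely, every path contains a chain. To find it, repeatedly pick a cell that contains the current point and a later point of the path, and jump to the path's last visit to that cell. Each jump ends on a cell boundary and no cell is picked twice, so we reach the end within $km$ jumps and can pad with repetitions. Thus $r$ is the infimum of the costs of chains. The chains form a compact set, so some chain has cost $r$. Call its points with $\delta=r$ \emph{tight}.

Suppose that $r$ is positive and not critical. Then $r$ is not the distance of two vertices, so every tight point has exactly one integer coordinate. Fix a non-integer $s$ that is the first coordinate of a tight point. Let $x=P(s)$, $i=\lfloor s\rfloor$ and $v=p_{i+1}-p_i$, and let $L$ be the affine hull of $p_i$ and $p_{i+1}$. At a tight point $(s,l)$, we have
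\[
\partial\delta^2/\partial s=2\ip{v}{x-q_l}.
\]
This number is nonzero, since otherwise $r=\dist(q_l,L)$ would be critical. It is also the same for any two tight points $(s,l)$ and $(s,l')$, since otherwise $r$ would be critical with $A=L$, $B_0=\{q_l\}$ and $B_1=\{q_{l'}\}$. So a small change of $s$ in a suitable direction decreases $\delta$ at all these tight points.

Apply this change to all points of the chain with first coordinate $s$. Do so for every such $s$, and symmetrically for the second coordinates. Integer coordinates stay fixed, equal first (or second) coordinates stay equal, and small changes preserve strict inequalities. The result is therefore again a chain, and it is monotone if the original one was. Every tight point has moved only in its non-integer coordinate and now has $\delta<r$, while the other points still have $\delta<r$. This contradicts the minimality of $r$.
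\end{proof}

\section{The critical values are algebraic}\label{sec:algebraic}

\subsection{A technical lemma}

\begin{lemma}\label{lem:elim}
Let $j\in\{0,1,2\}$. Let $g_{y,r}(t)$ be a tuple of $j+1$ polynomials of degree at most $2$ in $t\in\RR^j$, whose coefficients are polynomials of degree at most $6$ in $(y,r)\in\RR^N\times\RR$. There is a nonzero polynomial $f(y,r)$ of degree $O(1)$, independent of $N$, such that $f(y,r)=0$ whenever there is a $t$ at which $g_{y,r}(t)=0$ and the Jacobian matrix of $g$ with respect to $(t,r)$ is invertible.
\end{lemma}

\begin{proof}
Identify the tuples of $j+1$ polynomials of degree at most $2$ in $t$ with their coefficient vectors in $\RR^M$. If a tuple has a common zero, then its $j+1$ constant terms are polynomials in the $j$ coordinates of that zero and the other coefficients. So these tuples form the image of a polynomial map $\RR^{M-1}\to\RR^M$. Since any $M$ polynomials in $M-1$ variables are algebraically dependent, some nonzero polynomial $R$ on $\RR^M$ vanishes on this image. We fix one such $R$ for each of the three values of $j$.

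Choose $h\in\RR^M$ with $R(g_{0,0}+h)\ne0$. Then $R(g_{y,r}+\eps h)$ is a nonzero polynomial in $(y,r,\eps)$. Factor out the largest possible power of $\eps$:
\[
R(g_{y,r}+\eps h)=\eps^a\,U(y,r,\eps).
\]
The polynomial $f(y,r)=U(y,r,0)$ is nonzero and has degree at most $6\deg R$.

Now let $y,r,t$ be as in the statement, and keep $y$ fixed. By the implicit function theorem, for small $\eps$ there are solutions of $g_{y,r_\eps}(t_\eps)+\eps h(t_\eps)=0$ with $r_\eps\to r$ as $\eps\to0$. The tuple $g_{y,r_\eps}+\eps h$ has a common zero, so $U(y,r_\eps,\eps)=0$ for small $\eps\ne0$. In the limit, $f(y,r)=0$.
\end{proof}

\subsection{One polynomial for all critical values}

\begin{lemma}\label{lem:poly}
Fix $m$ points in $\RR^d$. For $y\in\RR^{dk}$, let $V(y)$ be the list of these points followed by the $k$ points with coordinates $y$. There is a nonzero polynomial $f(y,r)$ of degree $O((k+m)^{12})$ that vanishes whenever $r$ is zero or critical for $V(y)$.
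\end{lemma}

\begin{proof}
A critical value comes with at most four flats $A,B_0,\dots,B_j$, each spanned by at most three affinely independent points. The positions of these points in the list form its \emph{type}, and there are $O((k+m)^{12})$ types. It suffices to find a nonzero polynomial of degree $O(1)$ for each type, since we can then take $f$ to be $r$ times their product.

Fix a type. Let $a_0,\dots,a_j$ be the points that it assigns to $A$, and put $x(t)=a_0+\sum_{l=1}^j t_l(a_l-a_0)$. If it assigns $b_0,\dots,b_n$ to $B_i$, put
\[
g_i=\Gamma\bigl(b_1-b_0,\dots,b_n-b_0,\,x(t)-b_0\bigr)-r^2\,\Gamma(b_1-b_0,\dots,b_n-b_0).
\]
Here $\Gamma$ is the Gram determinant, that is, the squared volume of the parallelepiped spanned by its arguments, with $\Gamma()=1$. Since $n\le2$, the tuple $g=(g_0,\dots,g_j)$ meets the degree bounds of Lemma~\ref{lem:elim}.

Now fix $y$, and let $r$ be a critical value of this type, with point $x=x(t)$. As volume is base times height,
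\[
g_i=\gamma_i\cdot\bigl(\dist(x(t),B_i)^2-r^2\bigr)
\]
identically in $(t,r)$, where $\gamma_i=\Gamma(b_1-b_0,\dots,b_n-b_0)>0$. By (C1), all $g_i$ vanish at our $(t,r)$. The Jacobian matrix there maps $(\dot t,\dot r)$ to the vector with entries $2\gamma_i(\ip{v}{u_i}-r\dot r)$, where $v=\sum_l\dot t_l(a_l-a_0)$. If all entries are zero, then $v=0$ by (C2), and hence $\dot t=0$ and $\dot r=0$. So the matrix is invertible, and the polynomial that Lemma~\ref{lem:elim} provides for $g$ vanishes at $(y,r)$.
\end{proof}

\subsection{VC-dimension results}

\begin{theorem}\label{thm:hausdorff}
We have $\VC(\mathcal T_{H,k})=O(dk\log(km))$. In particular, $\VC(\mathcal R_{H,k})=O(dk\log(km))$ and $\VC(\mathcal P_{H,k})=O(k\log(km))$.
\end{theorem}

\begin{theorem}\label{thm:frechet}
The range spaces $\mathcal R_{F,k}$ and $\mathcal R_{wF,k}$ have VC-dimension $O(dk\log(km))$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:hausdorff} and~\ref{thm:frechet}]
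Describe a center $Q$ by the vector $y\in\RR^N$ that lists the corners of its triangles ($N=3dk$) or its vertices ($N=dk$). Every $y\in\RR^N$ describes a center, and for each $P$ in the ground set, $\varphi_P(y)=d_\rho(P,Q)$ is continuous. By Lemma~\ref{lem:hausdorff} or Lemma~\ref{lem:frechet}, $\varphi_P(y)$ is zero or critical for the list of corners or vertices of $P$ and $Q$. By Lemma~\ref{lem:poly}, applied to at most $3m$ fixed and $3k$ variable points, a nonzero polynomial of degree $O((k+m)^{12})$ vanishes on the graph of $\varphi_P$. Lemma~\ref{lem:count} now gives the bound $O(dk\log(km))$ for $\mathcal T_{H,k}$, $\mathcal R_{F,k}$ and $\mathcal R_{wF,k}$.

Finally, curves lie in $\TT^d_k$ and $\TT^d_m$, and closures of regions lie in $\TT^2_{2k}$ and $\TT^2_{2m}$. Restricting the centers and the ground set cannot increase the VC-dimension, which proves the bounds for $\mathcal R_{H,k}$ and $\mathcal P_{H,k}$.
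\end{proof}

\section{Conclusion}

The VC-dimension bounds for polygonal shapes follow from two properties of the distance: it is continuous, and it satisfies a polynomial equation of low degree. The ambient dimension enters only through the number of parameters of a center, and holes play no role. The signs of our polynomials do not in general decide whether a shape lies in a ball. We therefore make no claim about the algorithms and data structures of~\cite{BCDH,CH24}, which rely on that stronger property.

\end{document}
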